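\documentclass[a4paper,12pt]{amsart}

\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\dbar}{\bar\partial}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\Tot}{\operatorname{Tot}}

\title[A short proof of the injectivity theorem on snc spaces]
{A short proof of the injectivity theorem\\ on snc compact K\"ahler spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32J25 (primary), 32Q15, 14B05 (secondary)}

\begin{document}

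\maketitle

\section{Introduction}\label{sec:intro}

This paper gives a short proof of the injectivity theorem of Chan, Choi and
Matsumura for simple-normal-crossing (snc) divisors in compact K\"ahler
manifolds, and with it of Fujino's conjecture for log-canonical (lc) pairs.
The proof works on the Serre dual side, where harmonic forms can be restricted
from one lc center to another. It involves only smooth forms and smooth
metrics on compact manifolds.

Koll\'ar \cite{Kol86} proved his injectivity theorem for semi-ample line
bundles on projective manifolds by Hodge theory. It was subsequently extended
in two directions. Enoki \cite{Eno93} used harmonic forms to treat
semi-positive line bundles on compact K\"ahler manifolds. Ambro and Fujino,
building on work of Esnault and Viehweg, used mixed Hodge structures to treat
lc pairs (see \cite{EV92, Amb03, Fuj11, Amb14}). Fujino asked for a common
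generalization.

Throughout, $X$ is a connected compact K\"ahler manifold of dimension $n$ and
$D=\sum_{i=1}^N D_i$ is a reduced snc divisor on $X$. The \emph{lc centers}
of $(X,D)$ are the connected components of the non-empty intersections
$D_{i_1}\cap\dots\cap D_{i_\sigma}$ with $\sigma\geq1$. We write $D$ also for
the associated line bundle and put $K_D:=(K_X\otimes D)|_D$.

\begin{conjecture}[{Fujino \cite[Conj.~2.21]{Fuj17}}]\label{conj:fujino}
Suppose that a line bundle $F$ on $X$ carries a smooth Hermitian metric of
semi-positive curvature, and that a non-zero section
$s\in H^0(X,F^{\otimes m})$, $m\geq1$, vanishes identically on no lc center
of $(X,D)$. Then, for all $q$, the map
\[
  \otimes s\colon H^q(X,K_X\otimes D\otimes F)\longrightarrow
  H^q(X,K_X\otimes D\otimes F^{\otimes(m+1)})
\]
is injective.
\end{conjecture}

After partial results in \cite{Mat19, CC22}, the conjecture was proved by Cao
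and P\u{a}un \cite{CP23} and, independently, by Chan, Choi and Matsumura
\cite{CCM23}. The latter authors derived it from the following theorem on the
singular space $D$, which is the statement reproved here.

\begin{thm}[{Main result; \cite[Thm.~1.2]{CCM23}}]\label{thm:main}
Let $(F,h_F)$ and $(M,h_M)$ be holomorphic line bundles on $X$ with smooth
Hermitian metrics whose curvatures satisfy, for some constant $C>0$,
\begin{equation}\label{eq:curvature}
  \ii\,\Theta_{h_F}(F)\geq0
  \qquad\text{and}\qquad
  \ii\,\Theta_{h_M}(M)\leq C\,\ii\,\Theta_{h_F}(F).
\end{equation}
Suppose that $s\in H^0(X,M)$ vanishes identically on no lc center of $(X,D)$.
Then, for all $q$, the map
\[
  \otimes s\colon H^q(D,K_D\otimes F)\longrightarrow
  H^q(D,K_D\otimes F\otimes M)
\]
is injective.
\end{thm}

The same argument gives the statement on $X$.

\begin{cor}[Fujino's conjecture]\label{cor:main}
In the situation of Theorem~\ref{thm:main}, with $s\not\equiv0$, the map
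\[
  \otimes s\colon H^q(X,K_X\otimes D\otimes F)\longrightarrow
  H^q(X,K_X\otimes D\otimes F\otimes M)
\]
is injective for all $q$. In particular, Conjecture~\ref{conj:fujino} holds.
\end{cor}

The earlier proofs run as follows. Cao and P\u{a}un obtain the conjecture from
a $\partial\dbar$-lemma for logarithmic forms, which rests on a Hodge
decomposition for currents with respect to metrics with conic singularities.
Chan, Choi and Matsumura filter $K_D$ by means of adjoint ideal sheaves, so
that the graded pieces live on the lc centers, and apply Enoki's argument
there. Injectivity on graded pieces does not by itself give injectivity on
$D$, and most of their work goes into controlling the connecting morphisms.
For this they use residue formulae for singular integrals, an explicit
\v{C}ech--Dolbeault correspondence, and a computation showing that certain
residues of harmonic forms are harmonic. Their method has since been applied
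to higher direct images \cite{CCM24} and to extension problems \cite{Cha26}.

The proof below needs none of these tools and quotes no injectivity theorem.
By Serre duality, the task is to show that
\[
  \otimes s\colon H^p(D,F^{-1}\otimes M^{-1})\longrightarrow H^p(D,F^{-1})
\]
is surjective. Let $s^*$ be the smooth section of $M^{-1}$ that corresponds to
$s$ under $h_M$, so that $s\,s^*=|s|^2$. On each lc center, the
Bochner--Kodaira--Nakano formula gives two facts about an $F^{-1}$-valued
$(0,p)$-form $u$. First, $u$ is harmonic exactly when it is closed for the
Chern connection, and this condition survives restriction to smaller centers.
Second, if $u$ is harmonic, then $s^*u$ is $\dbar$-closed. So the harmonic
forms on all the centers make up a complex, and on this complex multiplication
by $|s|^2$ is a chain map that factors through $\otimes s$. Because $|s|^2$ is
positive on a dense subset of each center, this chain map is a
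quasi-isomorphism onto the Dolbeault complex that computes
$H^\bullet(D,F^{-1})$. Surjectivity follows.

As an illustration, let $D=D_1+D_2$ and $Y=D_1\cap D_2$. A class in
$H^p(D,F^{-1})$ is represented by a triple $(\alpha_1,\alpha_2,\beta)$, where
$\alpha_i$ is a $\dbar$-closed $(0,p)$-form on $D_i$ and $\beta$ is a
$(0,p-1)$-form on $Y$ with $\dbar\beta=\alpha_1|_Y-\alpha_2|_Y$. The
quasi-isomorphism says that the triple can be chosen of the form
$(|s|^2u_1,|s|^2u_2,|s|^2w)$ with $u_1,u_2,w$ harmonic and $u_1|_Y=u_2|_Y$.
The cocycle $(s^*u_1,s^*u_2,s^*w)$ then represents a preimage of the class.

Several of the ingredients are known. The use of the Bochner formula in
Proposition~\ref{prop:harmonic} is Enoki's argument \cite{Eno93} in dual form.
The first fact above is, up to conjugation and the Hodge star, the description
of harmonic forms by holomorphic forms closed for the Chern connection, which
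is familiar from the hard Lefschetz theorem for semi-positive line bundles
(see \cite{Tak95, DPS01, Wu19}). The double complex of strata, and the
compatibility of harmonic $(0,p)$-forms with it when $F$ is trivial, are
classical in the mixed Hodge theory of normal crossing varieties
\cite{Del74, GS75}. The plan of applying Enoki's argument on the lc centers
comes from \cite{Mat19, CC22, CCM23}, and restriction of harmonic forms plays
here the role of the harmonic residue of \cite[\S2.4]{CCM23}. The step that
appears to be new is the factorization of a quasi-isomorphism through
$\otimes s$ by means of $s^*$. Singular metrics and the relative setting of
\cite{CCM24} are not considered.

Section~\ref{sec:prelim} lists the classical results that are quoted and sets
up the harmonic forms and the double complex. Section~\ref{sec:proof} proves
Theorem~\ref{thm:main} and Corollary~\ref{cor:main} together.

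\section{Preliminary results}\label{sec:prelim}

\subsection{Notation and conventions}\label{subsec:notation}

\begin{itemize}[leftmargin=2em]
\item For a Hermitian holomorphic line bundle $E$, the Chern connection is
  $\nabla=\nabla'+\dbar$ and the curvature form is $\theta_E:=\ii\,\Theta(E)$.
  Duals, tensor products and restrictions carry the induced metrics.
\item $A^{0,p}(Y,E)$ is the space of smooth $E$-valued $(0,p)$-forms on a
  complex manifold $Y$. When $Y$ is compact K\"ahler, $\cH^p(Y,E)$ is the
  subspace of harmonic forms, defined by $\dbar u=0$ and $\dbar^*u=0$, and
  $\Lambda$ is the adjoint of the wedge product with the K\"ahler form.
\item For $I\subset\{1,\dots,N\}$, put $D_I:=\bigcap_{i\in I}D_i$, with
  $D_\emptyset:=X$, and let $D^{[\sigma]}:=\bigsqcup_{|I|=\sigma}D_I$. Each
  $D^{[\sigma]}$ is a compact K\"ahler manifold, possibly empty. For
  $\sigma\geq1$, its connected components are the lc centers of codimension
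  $\sigma$.
\end{itemize}

Apart from basic sheaf theory and the Dolbeault lemma, three classical results
are used. In the first two, $E$ is a Hermitian holomorphic line bundle on a
compact K\"ahler manifold $Y$.

\begin{enumerate}[leftmargin=3em]
\item[(H)] \emph{Hodge theorem} \cite[Ch.~VI, \S7]{Dem}. The space
  $\cH^p(Y,E)$ is finite-dimensional and maps isomorphically onto the
  Dolbeault cohomology group $H^p(Y,E)$.
\item[(K)] \emph{K\"ahler and Bochner--Kodaira--Nakano identities}
  \cite[Ch.~VII, \S1]{Dem}. On $E$-valued forms,
  \[
    \dbar^*=-\ii\,[\Lambda,\nabla'],\qquad
    \dbar\dbar^*+\dbar^*\dbar
    =\nabla'(\nabla')^*+(\nabla')^*\nabla'+[\theta_E,\Lambda].
  \]
\item[(S)] \emph{Serre duality} \cite{Ser55, RR70}. Let $Z$ be a compact
  complex manifold, or a compact hypersurface in a complex manifold with $K_Z$
  given by adjunction, and let $d=\dim Z$. For a line bundle $L$ on $Z$, the
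  finite-dimensional spaces $H^q(Z,K_Z\otimes L)$ and $H^{d-q}(Z,L^{-1})$ are
  dual to each other. The duality is natural with respect to morphisms of line
  bundles, so the transpose of multiplication by a holomorphic section is
  multiplication by the same section.
\end{enumerate}

\subsection{Harmonic forms with values in $F^{-1}$}\label{subsec:harmonic}

Let $L$ be a Hermitian holomorphic line bundle on a compact K\"ahler manifold
$Y$, and let $u\in A^{0,p}(Y,L^{-1})$. For reasons of bidegree, $\Lambda u=0$
and $(\nabla')^*u=0$. As $\theta_{L^{-1}}=-\theta_L$, the identities (K) give
\begin{gather}
  \dbar^*u=-\ii\,\Lambda\nabla'u, \label{eq:kahler}\\
  \|\dbar u\|^2+\|\dbar^*u\|^2
  =\|\nabla'u\|^2+\int_Y Q(\theta_L,u)\,dV, \label{eq:bochner}
\end{gather}
where $Q(\theta,u):=\langle\Lambda(\theta\wedge u),u\rangle$. If a real
$(1,1)$-form $\theta$ has eigenvalues $\gamma_j$ at a point, then, in an
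orthonormal frame that diagonalizes it,
\[
  Q(\theta,u)=\sum_{|J|=p}\Bigl(\sum_{j\notin J}\gamma_j\Bigr)|u_J|^2 .
\]
Thus $Q(\theta,u)$ is linear in $\theta$, and it is non-negative when
$\theta\geq0$.

For a holomorphic section $s$ of $(M,h_M)$, define the smooth section
$s^*:=h_M(\,\cdot\,,s)$ of $M^{-1}$. Take a local holomorphic frame
$\mathbf e$ of $M$ with $|\mathbf e|^2=e^{-\varphi}$, and write
$s=f\mathbf e$. Then $s^*=\bar f e^{-\varphi}\mathbf e^{-1}$, while
$\nabla'(g\,\mathbf e^{-1})=e^{-\varphi}\partial(e^{\varphi}g)\,\mathbf e^{-1}$
for every smooth function $g$. Since $\partial\bar f=0$, we obtain
\begin{equation}\label{eq:s-star}
  \nabla's^*=0,\qquad s\,s^*=|s|^2=|s^*|^2 .
\end{equation}

\begin{prop}\label{prop:harmonic}
Let $Y$ be a compact K\"ahler manifold, let $F$ and $M$ be Hermitian
holomorphic line bundles on $Y$ satisfying \eqref{eq:curvature}, and let
$s\in H^0(Y,M)$.
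\begin{enumerate}[label=\textup{(\arabic*)}, leftmargin=2.5em]
\item A form $u\in A^{0,p}(Y,F^{-1})$ is harmonic if and only if $\nabla u=0$.
\item If $u\in\cH^p(Y,F^{-1})$, then $\dbar(s^*u)=0$.
\item If $s$ vanishes identically on no connected component of $Y$, then
  \[
    \cH^p(Y,F^{-1})\longrightarrow H^p(Y,F^{-1}),\qquad
    u\longmapsto\bigl[\,|s|^2u\,\bigr]
  \]
  is an isomorphism.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By bidegree, $\nabla u=0$ means that $\dbar u=0$ and $\nabla'u=0$. Such a
form is harmonic by \eqref{eq:kahler}. Conversely, let $u$ be harmonic and
take $L=F$ in \eqref{eq:bochner}. The left side is zero and
$Q(\theta_F,u)\geq0$, so
\begin{equation}\label{eq:vanishing}
  \nabla'u=0\qquad\text{and}\qquad Q(\theta_F,u)=0\quad\text{on }Y.
\end{equation}

(2) By \eqref{eq:s-star} and \eqref{eq:vanishing}, the
$(F\otimes M)^{-1}$-valued form $s^*u$ satisfies $\nabla'(s^*u)=0$. Apply
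\eqref{eq:bochner} to it with $L=F\otimes M$. Using \eqref{eq:curvature} and
\eqref{eq:vanishing}, we get
\[
  \|\dbar(s^*u)\|^2
  \leq\int_Y|s|^2\,Q(\theta_F+\theta_M,u)\,dV
  \leq(1+C)\int_Y|s|^2\,Q(\theta_F,u)\,dV=0 .
\]

(3) The form $|s|^2u=s\,(s^*u)$ is $\dbar$-closed by (2), so the map is
defined. If $|s|^2u=\dbar w$, then
\[
  \int_Y|s|^2|u|^2\,dV=\int_Y\langle\dbar w,u\rangle\,dV
  =\int_Y\langle w,\dbar^*u\rangle\,dV=0 .
\]
Hence $u$ vanishes on the dense set $\{s\neq0\}$, and so $u=0$. The map is
therefore injective. By (H), its source and target have the same finite
dimension.
\end{proof}

\subsection{The Dolbeault double complex of the lc centers}
\label{subsec:double}

For a family $u=(u_I)_{|I|=\sigma}$ of functions or forms on the manifolds
$D_I$, let $\delta u$ be the alternating sum of restrictions:
\[
  (\delta u)_I:=\sum_{k=0}^{\sigma}(-1)^k\,u_{I\setminus\{i_k\}}\big|_{D_I}
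  \qquad\text{for } I=\{i_0<\dots<i_\sigma\}.
\]
Then $\delta^2=0$ and $\delta\dbar=\dbar\delta$. We regard
$\cO_{D^{[\sigma]}}=\bigoplus_{|I|=\sigma}\cO_{D_I}$ as a sheaf on $X$, and
put
\[
  \cG_0:=\cO_X(-D),\qquad \cG_1:=\cO_D .
\]
The following Mayer--Vietoris resolutions are well known. A proof is included
for completeness.

\begin{lemma}\label{lem:MV}
For $a\in\{0,1\}$, the sequence
\[
  0\longrightarrow\cG_a\longrightarrow\cO_{D^{[a]}}
  \xrightarrow{\ \delta\ }\cO_{D^{[a+1]}}\xrightarrow{\ \delta\ }\cdots
\]
is exact.
\end{lemma}

\begin{proof}
Choose coordinates centered at $x\in X$ in which the components of $D$ through
$x$ are $\{z_i=0\}$ for $i\in R:=\{1,\dots,r\}$, numbered in their given
order. For $S\subset R$, let $V_S$ be the space of convergent power series all
of whose monomials $z^\alpha$ satisfy $\{i\in R:\alpha_i=0\}=S$. For
$I\subset R$ we have $\cO_{D_I,x}=\bigoplus_{S\supset I}V_S$, and the
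restriction maps are the projections. So the stalk at $x$ of the complex
$(\cO_{D^{[\sigma]}},\delta)_{\sigma\geq0}$ is the direct sum, over
$S\subset R$, of the complexes
\[
  \Bigl(\,\bigoplus_{I\subset S,\ |I|=\sigma}V_S,\ \delta\Bigr)_{\sigma\geq0}.
\]
For $S\neq\emptyset$, this is the augmented cochain complex, with coefficients
in $V_S$, of the simplex with vertex set $S$, so it is exact. For
$S=\emptyset$, it is the ideal $V_\emptyset=(z_1\cdots z_r)$ placed in degree
$0$. This proves the case $a=0$. The case $a=1$ follows because
$\cO_D=\cO_X/\cO_X(-D)$.
\end{proof}

For a holomorphic line bundle $E$ on $X$ and $a\in\{0,1\}$, define the bounded
double complex
\[
  A_a(E):=\bigl(A^{0,p}(D^{[\sigma]},E)\bigr)_{\sigma\geq a,\ p\geq0}.
\]
Its $\sigma$-th column is the Dolbeault complex of $E$ on $D^{[\sigma]}$. The
total complex $\Tot A_a(E)$ is graded by $\sigma+p$ and has differential
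$\delta+(-1)^\sigma\dbar$.

The corresponding sheaves of forms, pushed forward to $X$, are modules over
the smooth functions on $X$ and hence fine. By the Dolbeault lemma, their
$\sigma$-th column resolves $\cO_{D^{[\sigma]}}\otimes E$. By
Lemma~\ref{lem:MV}, their total complex is then a fine resolution of
$\cG_a\otimes E$ that starts in degree $a$. Therefore
\begin{equation}\label{eq:dolbeault}
  H^{p+a}\bigl(\Tot A_a(E)\bigr)\cong H^p(X,\cG_a\otimes E),
\end{equation}
naturally with respect to holomorphic morphisms of line bundles $E\to E'$.

\section{Proofs of the main results}\label{sec:proof}

\subsection{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:main}}

Both results follow by duality from one statement, which is proved in
Section~\ref{subsec:dual}.

\begin{thm}\label{thm:dual}
Let $F$ and $M$ satisfy \eqref{eq:curvature}, and let $a\in\{0,1\}$. Suppose
that $s\in H^0(X,M)$ vanishes identically on no connected component of
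$D^{[\sigma]}$ for any $\sigma\geq a$. Then, for all $p$, the map
\[
  \otimes s\colon H^p(X,\cG_a\otimes F^{-1}\otimes M^{-1})\longrightarrow
  H^p(X,\cG_a\otimes F^{-1})
\]
is surjective.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The assumption on $s$ is that of Theorem~\ref{thm:dual} for $a=1$. Hence
\[
  \otimes s\colon H^{n-1-q}(D,F^{-1}\otimes M^{-1})\longrightarrow
  H^{n-1-q}(D,F^{-1})
\]
is surjective. By (S) on $D$, its transpose is the map in
Theorem~\ref{thm:main}, which is therefore injective.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Since $s\not\equiv0$ on $X=D^{[0]}$, Theorem~\ref{thm:dual} applies with $a=0$
and $p=n-q$. By (S) on $X$, the transpose of the resulting surjection is the
map in Corollary~\ref{cor:main}. For Conjecture~\ref{conj:fujino}, take
$M=F^{\otimes m}$, $h_M=h_F^{\otimes m}$ and $C=m$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:dual}}\label{subsec:dual}

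\begin{proof}
Proposition~\ref{prop:harmonic} applies on each $D^{[\sigma]}$ with
$\sigma\geq a$, because the inequalities \eqref{eq:curvature} are preserved by
restriction. Its three parts are used in turn.

\medskip
\noindent\textbf{Step I:} \emph{The harmonic forms make up a subcomplex.}
The Chern connection commutes with restriction to complex submanifolds. So,
by Proposition~\ref{prop:harmonic}\,(1), an $F^{-1}$-valued harmonic
$(0,p)$-form on $D_I$ restricts to a harmonic form on $D_J$ for every
$J\supset I$. Thus
\[
  \cH_a:=\bigl(\cH^p(D^{[\sigma]},F^{-1})\bigr)_{\sigma\geq a,\ p\geq0}
\]
is a double subcomplex of $A_a(F^{-1})$, on which $\dbar=0$.

\medskip
\noindent\textbf{Step II:} \emph{Multiplication by $|s|^2$ factors through
$\otimes s$.}
Consider the multiplication maps
\begin{equation}\label{eq:factorization}
  \cH_a\xrightarrow{\ \otimes s^*\ }A_a(F^{-1}\otimes M^{-1})
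  \xrightarrow{\ \otimes s\ }A_a(F^{-1}).
\end{equation}
Both commute with $\delta$, because $s^*$ and $s$ are defined on all of $X$.
The first commutes with $\dbar$ by Proposition~\ref{prop:harmonic}\,(2), and
the second does so because $s$ is holomorphic. They are therefore morphisms of
double complexes. Their composite is $u\mapsto|s|^2u$.

\medskip
\noindent\textbf{Step III:} \emph{The composite is a quasi-isomorphism.}
On the cohomology of the $\sigma$-th column, the composite
\eqref{eq:factorization} induces the map
\[
  \cH^p(D^{[\sigma]},F^{-1})\longrightarrow H^p(D^{[\sigma]},F^{-1}),\qquad
  u\longmapsto\bigl[\,|s|^2u\,\bigr],
\]
which is bijective by Proposition~\ref{prop:harmonic}\,(3). A morphism of
bounded double complexes that is a quasi-isomorphism on each column is a
quasi-isomorphism of the total complexes, by the five lemma and induction on
the number of columns. Hence, for every $k$, the composite
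\[
  H^k(\Tot\cH_a)\longrightarrow
  H^k\bigl(\Tot A_a(F^{-1}\otimes M^{-1})\bigr)
  \xrightarrow{\ \otimes s\ }H^k\bigl(\Tot A_a(F^{-1})\bigr)
\]
is bijective, and so its second arrow is surjective. For $k=p+a$, that arrow
is the map in Theorem~\ref{thm:dual}, by \eqref{eq:dolbeault}.
\end{proof}

\begin{remark}
For $a=1$, all the analysis takes place on the lc centers, and
Proposition~\ref{prop:harmonic}\,(1) shows that $\cH_1$ does not depend on the
K\"ahler metrics chosen on them. So Theorem~\ref{thm:main} holds for any
complex manifold $X$, provided that the finitely many components $D_i$ are
compact and K\"ahler and that \eqref{eq:curvature} holds on each of them. That
$X$ need not be compact was already observed in \cite[\S1]{CCM23}.
\end{remark}

\begin{remark}
By (H), the inclusion $\cH_1\subset A_1(F^{-1})$ is also a quasi-isomorphism
on each column. Since $\dbar=0$ on $\cH_1$, it follows that, for semi-positive
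$F$,
\[
  H^k(D,F^{-1})\cong\bigoplus_{\sigma+p=k+1}
  H^\sigma\Bigl(\cH^p\bigl(D^{[\bullet]},F^{-1}\bigr),\delta\Bigr),
\]
where the complexes on the right start in degree $1$. In this sense the
cohomology of the singular space $D$ is computed by harmonic forms on its lc
centers.
\end{remark}

\end{document}
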